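\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
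\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Characteristic quotients of type $E_6$]
{Characteristic Quotients of $F_2$ of Type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a sufficiently large power of a prime $p>3$. We show that the simple groups $E_6(q)$ and ${}^2E_6(q)$ are quotients of the free group $F_2$ by characteristic subgroups. These appear to be the first such quotients of exceptional Lie type. They come from a variety of triples of involutions, each of which is conjugate to all of its images under the braid group. In characteristic $0$ the same triples give a representation of $\Aut(F_2)$ in which the inner automorphisms are Zariski dense in $E_6$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{characteristic quotient} of the free group $F_n$ is a group $F_n/N$, where $N$ is invariant under $\Aut(F_n)$. It is not known which non-abelian finite simple groups arise in this way. For $n\ge3$ a weak form of Wiegold's conjecture, due to Lubotzky \cite{Lu}, predicts that none do; see \cite{H2} for recent progress.

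The case $n=2$ is different. Chen, Lubotzky and Tiep \cite{CLT} proved that $\PSL_3(q)$ and $\PSU_3(q)$ are characteristic quotients of $F_2$ for all $q\ge7$, while $\PSL_2(q)$ never is. Hanany \cite{H1} obtained infinitely many alternating groups and, for each $m\ge3$, the groups $\PSL_{m(m-1)/2}(q)$ for infinitely many $q$. These examples of Lie type are specializations of the Burau representation and of quantum representations of the braid group $B_4$, whose central quotient has index two in $\Aut(F_2)$ by \cite{DFG}. All of them have type $\mathrm{A}$. As far as we know, it has remained open whether any group of exceptional type occurs. We show that infinitely many do.

Let $G$ be the adjoint simple algebraic group of type $E_6$ over an algebraically closed field $k$ of characteristic $0$ or $p>3$. Let $C$ be the class of involutions of dimension $32$, and let $Z$ be the center of a Levi subgroup of type $\mathrm{A}_2+2\mathrm{A}_1$. We work with the variety
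\[ X=\{(a,b,c)\in C^3 \mid abc\in Z\}. \]
Fix a basis $x,y$ of $F_2$. A triple $t=(a,b,c)$ defines a homomorphism
\[ \rho_t\colon F_2\to G,\qquad x\mapsto ab,\quad y\mapsto bc. \]
The subgroups in our main theorem are kernels of such maps.

\begin{thm}\label{thm:main}
There are absolute constants $q_0$ and $\epsilon>0$ with the following property. Let $q=p^f\ge q_0$, where $p>3$ is prime, and let $S$ be either of the simple groups $E_6(q)$ and ${}^2E_6(q)$. Then $F_2$ has at least $\epsilon q^3/f$ characteristic subgroups $N$ with $F_2/N\cong S$.
\end{thm}

Recall that a \emph{$T_2$-system} of $S$ is an orbit of $\Aut(F_2)\times\Aut(S)$ on the generating pairs of $S$. The commutator of a pair, up to automorphisms and inversion, is an invariant of its $T_2$-system. McCullough and Wanderley \cite{MW} conjectured that for $\SL_2(q)$ the commutator is a complete invariant. In type $E_6$ it does not even determine the system up to boundedly many possibilities.

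\begin{cor}\label{cor:T}
For $S$ as in Theorem~\ref{thm:main}, there are at least $\epsilon q/(2f)$ generating pairs of $S$ which have the same commutator and lie in different $T_2$-systems.
\end{cor}

\textbf{Remark.} We do not compute $q_0$. We also leave open the primes $2$ and $3$ and the other exceptional types.

\smallskip

The braid group $B_3$ acts on $C^3$ and preserves the product $abc$. So a triple which is rigid, that is, determined up to conjugacy by its product, is conjugate to all of its braid images. Our triples are not rigid: for a fixed product they have $3\cdot32+62-2\cdot78=2$ moduli. We prove that the braid group nevertheless acts trivially on these moduli. To do so we study $X$ near a triple of three equal involutions.

In Section~\ref{sec:gen} we find tangent directions at this triple which generate the Lie algebra of $G$. In Section~\ref{sec:tan} we show that the triples close to these directions have the required invariance. In Section~\ref{sec:proof} we pass to finite fields, using the Lang--Weil estimate and a theorem of Larsen and Pink. No computer calculations are needed. That section also contains the proof of the following result in characteristic $0$.

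\begin{thm}\label{thm:char0}
Let $k=\CC$. There is a homomorphism $\Aut(F_2)\to\Aut(G)$ which maps the inner automorphisms onto a Zariski dense subgroup of $G$.
\end{thm}

The passage from pairs of elements to triples of involutions is classical, and the corresponding hyperelliptic reduction is used in \cite{BLM} to classify mapping class group fixed points in $\mathrm{PU}(2,1)$. The approximation of a representation variety by a quadratic cone follows Goldman and Millson \cite{GM}. Pairs of Lie algebra elements which span a natural $\SL_2$-module also underlie the elliptic KZB connection \cite{CEE}. We use no results from these three papers.

\section{A Generation Result}\label{sec:gen}

For standard facts on algebraic groups and groups of Lie type we refer to \cite{MT}. By our assumption on the characteristic, the Lie algebra $\fg$ of $G$ is simple and its Killing form $\kappa$ is non-degenerate. The subsystem $3\mathrm{A}_2$ gives a homomorphism $\SL(U_1)\times\SL(U_2)\times\SL(U_3)\to G$ with finite kernel, where $\dim U_i=3$. It also gives a $\ZZ/3$-grading of $\fg$ with
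\[ \fg_0=\fsl(U_1)\oplus\fsl(U_2)\oplus\fsl(U_3),\qquad
   \fg_1=U_1\otimes U_2\otimes U_3,\qquad \fg_{-1}=\fg_1^*. \]

Let $V_1$ be the natural $\SL_2$-module, with basis $e_1,e_2$, and let $V_i$ be its $i$-th symmetric power. This is irreducible for $i\le4$. Identify $U_1$ with $V_2$, and both $U_2$ and $U_3$ with $V_1\oplus V_0$. This defines a homomorphism
\[ \varphi\colon\SL_2\to G. \]
Let $T\le G$ be the maximal torus which is diagonal in the monomial bases. We take $Z\le T$ to be the image of the torus of all
\[ \bigl(1,\ \operatorname{diag}(z_1,z_1,z_1^{-2}),\ \operatorname{diag}(z_2,z_2,z_2^{-2})\bigr), \]
and put $L=C_G(Z)$. Then $\varphi(\SL_2)\le L$. Write $\fz$ and $\fl$ for the Lie algebras of $Z$ and $L$, and $(i,j)$ for the character $z_1^iz_2^j$. The weight spaces of $Z$ on $\fg$ are the following $\SL_2$-modules.
\[
\begin{array}{l|l}
\text{weight} & \text{weight space}\\ \hline
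(0,0) & \fl=\fsl(V_2)\oplus\fgl(V_1)\oplus\fgl(V_1)=V_4\oplus3V_2\oplus2V_0\\
\pm(3,0),\ \pm(0,3) & V_1\\
\pm(1,-2),\ \pm(-2,1) & V_2\otimes V_1=V_3\oplus V_1\\
\pm(1,1) & V_2\otimes V_1\otimes V_1=V_4\oplus2V_2\oplus V_0\\
\pm(2,2) & V_2
\end{array}
\]
The second row consists of the off-diagonal blocks of $\fsl(U_2)$ and $\fsl(U_3)$. The Clebsch--Gordan decompositions hold for $p\ge5$, since no highest weight exceeds $4$.

Put $\theta=\varphi(-1)$. This is the element $z_1=z_2=-1$ of $Z$, and $C$ is its conjugacy class. Let $K=C_G(\theta)\ge L$, and let $\fk$ and $\fp$ be the eigenspaces of $\Ad\theta$ for $1$ and $-1$. Set
\[ \fc=\fg^{\SL_2},\qquad W=\Hom_{\SL_2}(V_1,\fg)\subset\Hom(V_1,\fp). \]
The table gives
\begin{equation}\label{eq:dims}
\begin{gathered}
\dim\fk=46,\qquad\dim\fp=32,\qquad\dim\fl=16,\qquad\dim W=8,\\
\dim\fc=4,\qquad\fc\cap\fl=\fz,\qquad\dim\fz=2.
\end{gathered}
\end{equation}
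The algebra $\fk$ acts on $\Hom(V_1,\fp)$ by $uw=\ad(u)\circ w$, and $\fc$ preserves $W$. Define a quadratic map
\[ \mu\colon\Hom(V_1,\fp)\to\fk,\qquad\mu(w)=[w(e_1),w(e_2)]. \]

We also need an outer automorphism of $G$. Let $s\in\GL_2$ interchange $e_1$ and $e_2$. On the three simple factors of $[L,L]$ take the inverse transpose with respect to the form $\operatorname{diag}(1,-1)$ on $V_1$ and the induced form on $V_2$. This involution of $[L,L]$ inverts the diagonal torus and sends $\varphi(g)$ to $\varphi(sgs)$. The simple roots of $L$ are part of a base of the root system, and $G$ is adjoint. So we can extend it to $G$ by composing a Chevalley involution with conjugation by a suitable element of $T$. We obtain an involution $\tau\in\Aut(G)$ such that
\[ \tau(z)=z^{-1}\quad(z\in T),\qquad\tau(\varphi(g))=\varphi(sgs)\quad(g\in\SL_2). \]
It is outer, since $-1$ is not in the Weyl group. All these data are defined over the prime field, for the split form of $G$.

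The linear involution
\[ \gamma(w)=-\tau\circ w\circ s \]
of $\Hom(V_1,\fp)$ preserves $W$ and changes the signs of the $Z$-weights. It satisfies $\mu(\gamma w)=-\tau\mu(w)$ and $\gamma(uw)=\tau(u)\gamma(w)$.

\begin{thm}\label{thm:gen}
The set $\cQ=\{w\in W\mid\gamma w=w,\ \mu(w)\in\fz\}$ is an irreducible cone of dimension $3$, smooth away from $0$. Let $\cQ^\circ$ be the set of $w\in\cQ$ such that $w(V_1)$ generates the Lie algebra $\fg$ and the centralizer of $\mu(w)$ in $\fg$ is $\fl$. Then $\cQ^\circ$ is open and dense in $\cQ$.
\end{thm}

\begin{proof}
(1) The weights of $Z$ on $W$ are $\pm\chi_j$, where $\chi_j=(j,j-3)$ for $0\le j\le3$. Each has multiplicity one. Choose $v_j\ne0$ of weight $\chi_j$. The fixed vectors of $\gamma$ in $W$ are
\[ w=\sum_{j=0}^3\lambda_j(v_j+\gamma v_j),\qquad\lambda_j\in k. \]

For $v,v'\in W$ put $\omega(v,v')=\kappa(v(e_1),v'(e_2))$. The restriction of $\kappa$ to the isotypic component $W\otimes V_1$ of $\fg$ is non-degenerate, and it is the tensor product of $\omega$ with the determinant form on $V_1$. Hence $\omega$ is a non-degenerate alternating form. It is invariant under $Z$ and $\fc$. In particular $a_j=\omega(v_j,\gamma v_j)\ne0$, and for $u\in\fc$ the form $\omega(uv,v')$ is symmetric in $v,v'$. Invariance of $\kappa$ gives
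\begin{equation}\label{eq:moment}
\kappa(u,\mu(w))=\omega(uw,w)\qquad(u\in\fc).
\end{equation}

(2) Let $u_0\in\fc$ be a non-zero vector of weight $(1,1)$. Then $\fc=\fz\oplus ku_0\oplus k\tau u_0$, and $\fz$ is the orthogonal complement of $u_0$ and $\tau u_0$ in $\fc$. For $w$ as in (1) we have $\mu(w)\in\fc$ and $\tau\mu(w)=-\mu(w)$. So $\mu(w)\in\fz$ if and only if $\kappa(u_0,\mu(w))=0$. By \eqref{eq:moment} this equation reads
\[ Q(\lambda):=b_0\lambda_0\lambda_1+b_1\lambda_1\lambda_2+b_2\lambda_2\lambda_3=0, \]
where $b_j=\omega(u_0v_j,\gamma v_{j+1})=\omega(u_0\gamma v_{j+1},v_j)$.

The image of $v_0$ is the block $\Hom(V_1,V_0)$ of $\fsl(U_3)$. This block acts on $u_0\in V_2\otimes V_1\otimes V_1$ by contracting the last factor, so it does not annihilate $u_0$. Thus $u_0v_0$ is a non-zero multiple of $v_1$, and $b_0\ne0$. The image of $\gamma v_3$ is the same block of $\fsl(U_2)$, and so $b_2\ne0$ as well. The determinant of $Q$ is a non-zero multiple of $(b_0b_2)^2$. Hence $Q$ is non-degenerate, which proves the first assertion.

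(3) Let $\eta\ne0$ be a linear form on $\fz$. Write $\eta=\kappa(u,\cdot)$ with $0\ne u\in\fz$. For $w\in\cQ$, formula \eqref{eq:moment} gives
\[ \eta(\mu(w))=2\sum_{j=0}^3a_j\,d\chi_j(u)\,\lambda_j^2. \]
This quadratic form is non-zero, because $d\chi_0$ and $d\chi_3$ span $\fz^*$. It is diagonal, so it is not a multiple of $Q$. Therefore it does not vanish identically on $\cQ$.

The differences of two distinct weights on $W$ are of the form $(i-j,i-j)$ with $i\ne j$, or $\pm(i+j,i+j-6)$, where $0\le i,j\le3$. They all have non-zero differential, since $6\ne0$ in $k$. The same is true of the non-zero weights of $Z$ on $\fg$. We may therefore choose $w\in\cQ$ such that all $\lambda_j$ are non-zero, $\mu(w)$ has eight distinct eigenvalues on $W$, and $\mu(w)$ has centralizer $\fl$. The conditions which define $\cQ^\circ$ are open. So it remains to show that the subalgebra $\fh$ generated by $w(V_1)$ equals $\fg$.

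(4) The algebra $\fh$ is $\SL_2$-stable and contains $\mu(w)$. The space of all $v\in W$ with $v(V_1)\subset\fh$ contains $w$ and is stable under $\mu(w)$. By the choice of $w$ it is all of $W$. So $\fh$ contains the off-diagonal blocks of $\fsl(U_2)$ and $\fsl(U_3)$, and hence these two algebras. It also contains $v_1(V_1)\subset\fg_1$.

It follows that $\fh\cap\fg_1=U'\otimes U_2\otimes U_3$ for a non-zero subspace $U'$ of $U_1$. This subspace is $\SL_2$-stable, so $U'=U_1$. Thus $\fg_1\subset\fh$, and in the same way $\fg_{-1}\subset\fh$. Finally $\fg_{-1}+[\fg_{-1},\fg_1]+\fg_1$ is a non-zero ideal of $\fg$. Hence $\fh=\fg$.
\end{proof}

\section{Tangent Space Computations}\label{sec:tan}

For $t=(a,b,c)\in C^3$ put $\pi(t)=abc$. Since $abcabc=(ab)(ca)(bc)$, we have
\begin{equation}\label{eq:comm}
\pi(t)^2=\rho_t(xy^{-1}x^{-1}y).
\end{equation}
Consider the two braid moves
\[ \beta_2(a,b,c)=(abcba,\,aba,\,a),\qquad\beta_3(a,b,c)=(abcba,\,a,\,b). \]
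They are automorphisms of $C^3$ which preserve $\pi$ and commute with conjugation. Using $abcba=\pi(t)c\pi(t)^{-1}$ one checks that
\begin{equation}\label{eq:power}
\beta_n^n(t)=\pi(t)\,t\,\pi(t)^{-1}\qquad(n=2,3).
\end{equation}
We also use the involution
\[ \gamma(a,b,c)=(\tau c,\tau b,\tau a), \]
whose differential will be the linear map $\gamma$ of Section~\ref{sec:gen}. As $\pi(\gamma t)=\tau(\pi(t))^{-1}$, it preserves $X$.

Define automorphisms of $F_2$ by the images of $(x,y)$:
\[ \alpha_1\colon(y^{-1},x^{-1}),\qquad\alpha_2\colon(xy^{-1}x^{-1},x),\qquad\alpha_3\colon(xy^{-1},x). \]
Then
\begin{equation}\label{eq:alpha}
\rho_{\gamma t}=\tau\circ\rho_t\circ\alpha_1,\qquad\rho_{\beta_nt}=\rho_t\circ\alpha_n\quad(n=2,3).
\end{equation}
On the abelianization $\ZZ e_1\oplus\ZZ e_2$ of $F_2$, these automorphisms act by
\[ -s,\qquad m_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad m_3=\begin{pmatrix}1&1\\-1&0\end{pmatrix}. \]
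Note that $m_n^n=-1$. The three matrices generate $\GL_2(\ZZ)$, which is $\Out(F_2)$ by Nielsen's theorem. So $\Aut(F_2)$ is generated by $\alpha_1,\alpha_2,\alpha_3$ and the inner automorphisms.

Put $o=(\theta,\theta,\theta)\in X$ and $r=\dim\fl^\tau$. For $k=\overline{\FF}_p$, we call the Frobenius map $\Phi$ of an $\FF_q$-structure on $G$ \emph{admissible} if it commutes with $\tau$, preserves $Z$, and satisfies $\Phi(\varphi(g))=\varphi(g^{(q)})$ for $g\in\SL_2$. Here $g^{(q)}$ is the entrywise $q$-th power.

\begin{thm}\label{thm:Y}
The fixed point set $X^\gamma$ has an irreducible component $Y$ which contains $o$ and has dimension at least $r+3$, such that all $t$ in a dense open subset of $Y$ have the following properties.
\begin{enumerate}
\item[(a)] The triples $\beta_2(t)$ and $\beta_3(t)$ are $G$-conjugate to $t$.
\item[(b)] The group $\rho_t(F_2)$ is irreducible on $\fg$.
\item[(c)] We have $\chi(\pi(t))^2\ne1$ for every non-zero weight $\chi$ of $Z$ on $\fg$.
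\end{enumerate}
If $k=\overline{\FF}_p$, then $Y$ is stable under every admissible Frobenius map.
\end{thm}

\begin{proof}
(1) We first find equations for $X$ near $o$. Let
\[ P=\{t\in C^3\mid\pi(t)\in K\}\supset X. \]
Right translation identifies $T_\theta C$ with $\fp$, and the differential of $\pi$ at $o$ is $(A_1,A_2,A_3)\mapsto A_1-A_2+A_3$. So the map $C^3\to G/K$ induced by $\pi$ is smooth at $o$. Hence $P$ is smooth at $o$, with tangent space given by $A_1-A_2+A_3=0$. The differential of $t\mapsto(\rho_t(x),\rho_t(y))$ on this space is
\[ (A_1,A_2,A_3)\mapsto(A_1-A_2,\ A_2-A_3)=(-A_3,A_1). \]
We use it to identify $T_oP$ with $\fp\oplus\fp=\Hom(V_1,\fp)$.

The group $L$ and the maps $\beta_n$ and $\gamma$ preserve $P$ and $X$, and they fix $o$. By \eqref{eq:alpha}, $\beta_n$ acts on $T_oP$ by $w\mapsto w\circ m_n$, and $\gamma$ acts by $w\mapsto-\tau\circ w\circ s$.

The squaring map $K\to K$ is \'etale at the central element $\theta$. So the preimage of $Z$ under this map coincides with $Z$ near $\theta$. Let $f_1,\dots,f_{44}$ be local equations for $Z$ in $K$ at $1$, with independent differentials. Near $o$, the set $X\subset P$ is then defined by the functions $f_i(\pi(t)^2)$.

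Let $\fm$ be the maximal ideal of $P$ at $o$. Expand the commutator \eqref{eq:comm} to second order. For any function $f$ on $K$ which is regular and zero at $1$, we get
\begin{equation}\label{eq:lead}
f(\pi(t)^2)\in\fm^2,\quad\text{with quadratic term }-df\circ\mu.
\end{equation}

(2) Fix $w\in\cQ^\circ$. Since $w(V_1)$ generates $\fg$, the map $u\mapsto uw$ is injective on $\fk$. We claim that
\[ d\mu_w(w')=[w'(e_1),w(e_2)]+[w(e_1),w'(e_2)] \]
maps $\Hom(V_1,\fp)$ onto $\fk$. Indeed, let $u\in\fk$ be orthogonal to the image. Then the elements $[u,w(e_i)]$ of $\fp$ are orthogonal to $\fp$. So $uw=0$, and $u=0$. By \eqref{eq:dims}, the space
\[ M=(d\mu_w)^{-1}(\fz) \]
therefore has dimension $64-46+2=20$. It contains $w$.

Let $\widetilde P$ be the blow-up of $P$ at $o$, let $D=\mathbb{P}(T_oP)$ be the exceptional divisor, and let $\widetilde X$ be the closure of $X\setminus\{o\}$ in $\widetilde P$. Choose $h\in\fm$ with $dh(w)=1$. This is a local equation for $D$ at the point $[w]$. By \eqref{eq:lead} the functions $f_i(\pi(t)^2)/h^2$ are regular and zero at $[w]$. By the claim, their restrictions to $D$ have independent differentials there. So their zero scheme is smooth at $[w]$ and transversal to $D$, and it coincides with $\widetilde X$ near $[w]$. The tangent space $\Theta$ of $\widetilde X$ at $[w]$ sits in an exact sequence
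\begin{equation}\label{eq:seq}
0\to M/kw\to\Theta\to kw\to0.
\end{equation}
Here $M/kw$ is the tangent space of $\widetilde X\cap D$, and $kw$ is the normal line of $D$. The actions of $L$, $\beta_n$ and $\gamma$ lift to $\widetilde P$ and preserve $\widetilde X$.

(3) The main point is the equality
\begin{equation}\label{eq:key}
M=\fl w+(W\cap M).
\end{equation}
For $u\in\fl$ we have $d\mu_w(uw)=[u,\mu(w)]=0$. So $\fl w$ is a subspace of $M$ of dimension $16$. Next, $d\mu_w(W)\subset\fc$ and $\dim\fc/\fz=2$, so $\dim(W\cap M)\ge6$. Finally, let $u\in\fl$ be such that $uw\in W$. Then $(\Ad\varphi(g)u)w=uw$ for all $g\in\SL_2$. By injectivity $u\in\fc\cap\fl=\fz$. So the right hand side of \eqref{eq:key} has dimension at least $16+6-2=20$, as required.

(4) We prove (a) near $[w]$. For this we correct $\beta_n$ to an automorphism of finite order. The variety
\[ \widehat X=\{(t,\zeta)\in\widetilde X\times Z\mid\pi(t)=\theta\zeta^6\} \]
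is \'etale over $\widetilde X$. So it is smooth at $\xi=([w],1)$, with tangent space $\Theta$. The group $L$ acts on it through the first factor. For $n=2,3$ define an automorphism of $\widehat X$ by
\[ \delta_n(t,\zeta)=(g^{-1}\beta_n(t)g,\ \zeta),\qquad g=\varphi(m_n)\zeta^{6/n}\in L. \]
Here $g^n=\theta\zeta^6=\pi(t)$. So \eqref{eq:power} gives $\delta_n^n=1$.

For $\zeta=1$, the map $t\mapsto g^{-1}\beta_n(t)g$ acts on $T_oP$ by
\[ w'\mapsto\Ad\varphi(m_n)^{-1}\circ w'\circ m_n, \]
which is the identity on $W$. Thus $\delta_n$ fixes $\xi$. In \eqref{eq:seq} it acts trivially on the subspace $(W\cap M)/kw$ and on the quotient $kw$. Since $n$ is invertible in $k$, the fixed space $\Theta^{\delta_n}$ maps onto this quotient. By \eqref{eq:key}, $\Theta$ is therefore spanned by $\Theta^{\delta_n}$ and the image of $\fl$.

Again because $n$ is invertible, the fixed point scheme $\widehat X^{\delta_n}$ is smooth at $\xi$ with tangent space $\Theta^{\delta_n}$; see \cite[A.8.10]{CGP}. So the action map
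\[ L\times\widehat X^{\delta_n}\to\widehat X \]
has surjective differential at the smooth point $(1,\xi)$. Its image therefore contains an open neighborhood of $\xi$. If $(t,\zeta)$ is in this image and $t\notin D$, then $\beta_n(t)$ is conjugate to $t$. As $\widehat X\to\widetilde X$ is open, (a) holds for all $t\notin D$ in a neighborhood of $[w]$ in $\widetilde X$.

(5) The same is true of (b) and (c). The $\End(\fg)$-valued functions
\[ (\Ad\rho_t(x)-1)/h,\qquad(\Ad\rho_t(y)-1)/h \]
are regular at $[w]$, with values $\ad w(e_1)$ and $\ad w(e_2)$. The associative algebra generated by these values contains $\ad\fg$. As $\fg$ is simple, it equals $\End(\fg)$ by Burnside's theorem. Generating $\End(\fg)$ is an open condition, and (b) follows.

For (c), extend $\chi-1$ to a regular function on $K$ and apply \eqref{eq:lead}. The function $(\chi(\pi(t))^2-1)/h^2$ is regular at $[w]$ with value $-d\chi(\mu(w))$. This is non-zero, since $\mu(w)$ has centralizer $\fl$.

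(6) The involution $\gamma$ fixes $[w]$ and acts trivially on the quotient in \eqref{eq:seq}. So $\widetilde X^\gamma$ is smooth at $[w]$ and transversal to $D$, and its dimension there is $\dim M^\gamma$. The space $M^\gamma$ contains $\fl^\tau w$ and $T_w\cQ\subset W$. By (3) the intersection of these two spaces lies in $\fz^\tau w=0$. Hence $\dim M^\gamma\ge r+3$.

Now let $w$ vary. The set $\{[w]\mid w\in\cQ^\circ\}$ is irreducible and consists of smooth points of $\widetilde X^\gamma$. So it lies in a unique irreducible component $\widetilde Y$ of $\widetilde X^\gamma$, and $\widetilde Y\not\subset D$. The image $Y$ of $\widetilde Y$ in $X$ is a component of $X^\gamma$ of the same dimension, and it contains $o$. By (4) and (5), properties (a)--(c) hold on a dense open subset of $Y$.

An admissible Frobenius map fixes $o$, preserves $P$ and $X$, and commutes with $\gamma$. Its semilinear action on $T_oP$ preserves $W$, $\cQ$ and $\cQ^\circ$. By uniqueness it preserves $\widetilde Y$, and hence $Y$.
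\end{proof}

\section{Proof of Theorem 1.1}\label{sec:proof}

Let $k=\overline{\FF}_p$ with $p>3$, and let $Y$ be as in Theorem~\ref{thm:Y}. All implied constants below are independent of $p$ and $q$.

We use the following theorem of Larsen and Pink \cite[Theorem 0.5]{LP}. If a finite subgroup $\Gamma$ of $G$ is sufficiently general, then
\begin{equation}\label{eq:LP}
[G^\Psi,G^\Psi]\le\Gamma\le G^\Psi
\end{equation}
for some Frobenius map $\Psi$. Here ``sufficiently general'' means that $\Gamma$ lies in no member of a certain constructible family of algebraic subgroups of dimension less than $\dim G$. This family depends only on the root system. Its finite members have order at most some constant $N_0$. A member of positive dimension is reducible on $\fg$, since its points preserve the Lie algebra of its reduced subgroup. So \eqref{eq:LP} holds whenever $|\Gamma|>N_0$ and $\Gamma$ is irreducible on $\fg$.

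\smallskip

(1) There is an admissible $\Phi$ with $S=[G^\Phi,G^\Phi]$. For $S=E_6(q)$ take the split Frobenius map $\Phi_0$. For $S={}^2E_6(q)$ put
\[ \nu=\tau\circ\Int\varphi(\sqrt{-1}\,s). \]
This outer automorphism centralizes $\varphi(\SL_2)$, inverts $Z$ and commutes with $\tau$. So we can take $\Phi=\nu\circ\Phi_0$.

In both cases $Y$ is a geometrically irreducible variety over $\FF_q$. The index of $S$ in $G^\Phi$ is $1$ or $3$, so $S$ contains all involutions of $G^\Phi$. Hence $Y^\Phi\subset S^3$.

\smallskip

(2) If $t\in Y$ satisfies (b), then $\ker\rho_t$ is characteristic. Indeed, put $\psi_t(u)=\tr\Ad\rho_t(u)$ for $u\in F_2$. By \eqref{eq:alpha} and Theorem~\ref{thm:Y}(a), the equations $\psi_t(\alpha_iu)=\psi_t(u)$, for $i=1,2,3$, hold on a dense subset of $Y$. So they hold on all of $Y$, and $\psi_t$ is invariant under $\Aut(F_2)$. If (b) holds, then $\Ad\rho_t(F_2)$ spans $\End(\fg)$. Since $\Ad$ is faithful, it follows that
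\[ \ker\rho_t=\{u\in F_2\mid\psi_t(uv)=\psi_t(v)\text{ for all }v\in F_2\}. \]
This subgroup is invariant under $\Aut(F_2)$.

\smallskip

(3) Embed $Y$ in $\End(\fg)^3$, with the $\FF_q$-structure given by $\Phi$. The degree of $Y$ is bounded independently of $p$. To see this, note that $G$ is a component of $\Aut(\fg)$ and that $C$ is a component of $\{g\in G\mid g^2=1\}$. The torus $Z$ is defined by fixed equations in a basis of weight vectors, and $\gamma$ is linear. So B\'ezout's theorem bounds the degrees of the components of $X^\gamma$.

Put $d=\dim Y$. The Lang--Weil estimate \cite{LW} gives
\[ |Y^\Phi|=q^d+O(q^{d-1/2}). \]
Moreover, a polynomial of bounded degree which is not identically zero on $Y$ vanishes at only $O(q^{d-1})$ points of $Y^\Phi$.

Fix a non-zero weight $\chi$ of $Z$ on $\fg$. The eigenvalue $\chi(\pi(t))^2$ of $\Ad\pi(t)^2$ equals $1$ at $o$, so by (c) it is not constant on $Y$. Hence some coefficient $\sigma(t)$ of the characteristic polynomial of $\Ad\pi(t)^2$ is not constant on $Y$. Call $t\in Y^\Phi$ \emph{good} if it satisfies (b) and (c), the order of $\chi(\pi(t))^2$ exceeds $N_0$, and $\FF_p(\sigma(t))=\FF_q$.

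Condition (b) says that the words of length at most $78^2$ in $\Ad\rho_t(x)$ and $\Ad\rho_t(y)$ span $\End(\fg)$. It fails only where certain minors of bounded degree vanish. So the first three conditions exclude $O(q^{d-1})$ points. The proper subfields of $\FF_q$ have at most $2\sqrt q$ elements in all, so the last condition excludes $O(q^{d-1/2})$ points. If $q_0$ is large enough, there are therefore at least $q^{r+3}/2$ good triples.

\smallskip

(4) Let $t$ be good and put $\Gamma=\rho_t(F_2)\le S$. By \eqref{eq:comm} we have $\pi(t)^2\in\Gamma$, so $|\Gamma|>N_0$ and \eqref{eq:LP} holds. In type $E_6$ the map $\Psi$ is the Frobenius map of an $\FF_{q_1}$-structure, for some power $q_1$ of $p$. The characteristic polynomials of the elements of $G^\Psi$ on $\fg$ have coefficients in $\FF_{q_1}$. Thus $\sigma(t)\in\FF_{q_1}$, and $q_1\ge q$. The order formulas give
\[ |\Gamma|\ge|[G^\Psi,G^\Psi]|>q_1^{78}/4\ge q^{78}/4>|S|/4. \]
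A non-abelian simple group has no proper subgroup of index less than $5$, so $\Gamma=S$. Together with (2), this shows that $S$ is a characteristic quotient of $F_2$.

\smallskip

(5) It remains to count the kernels. A good triple $t=(a,b,c)$ is determined by $\rho_t$, because $b$ is the only element of $S$ which inverts both $ab$ and $bc$. So good triples with the same kernel are conjugate under $\Aut(S)$. They fall into at most $|\Out(S)|\le6f$ classes under $S$.

Suppose that $t$ and $gtg^{-1}$ are good, where $g\in S$. Both are fixed by $\gamma$, and by (b) the centralizer of $t$ in $G$ is trivial. Hence
\[ \tau(g)=g,\qquad g\pi(t)g^{-1}\in Z. \]
By (c) we have $C_G(\pi(t))^\circ=L$. Also $Z$ contains only finitely many conjugates of $\pi(t)$. So the two conditions on $g$ define a finite union of cosets of $C_G(\pi(t))^\tau$. This is a variety of dimension $r$ and bounded degree, and it has $O(q^r)$ points over $\FF_q$.

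Each kernel therefore comes from $O(fq^r)$ good triples. By (3) there are at least $\epsilon q^3/f$ kernels, for an absolute constant $\epsilon>0$. This proves Theorem~\ref{thm:main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:T}]
Choose one good triple $t$ for each of the kernels found above. The product $\pi(t)$ lies in $Z^\Phi$, which has order at most $(q+1)^2\le2q^2$. So at least $\epsilon q/(2f)$ of the chosen triples have the same product. By \eqref{eq:comm}, the generating pairs $(\rho_t(x),\rho_t(y)^{-1})$ attached to these triples have the same commutator. They define distinct characteristic subgroups of $F_2$, so they lie in different $T_2$-systems.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char0}]
Now let $k=\CC$. As in (3), the function $\chi(\pi(t))^2$ is not constant on $Y$. So there is a $t\in Y$ which satisfies (a) and (b) and for which $\pi(t)^2$ has infinite order. The Zariski closure of $\rho_t(F_2)$ has a non-zero Lie algebra, which is invariant under $\rho_t(F_2)$. By (b) this closure is $G$.

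Consider the $\alpha\in\Aut(F_2)$ such that $\rho_t\circ\alpha=\bar\alpha\circ\rho_t$ for some $\bar\alpha\in\Aut(G)$. They form a subgroup which contains the inner automorphisms. By \eqref{eq:alpha} and (a) it contains $\alpha_1$, $\alpha_2$ and $\alpha_3$, so it is all of $\Aut(F_2)$. By density $\bar\alpha$ is unique, and so $\alpha\mapsto\bar\alpha$ is a homomorphism. It sends conjugation by $u\in F_2$ to conjugation by $\rho_t(u)$.
\end{proof}

\end{document}
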